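\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\centerline{\Large \bf Exact Chiral Current of a Superfluid Vortex}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We evaluate the axial current along a quantized vortex for fermions gapped by the superfluid condensate. The whole spectrum is summed, for an arbitrary core profile and to all orders in the chemical potentials. At zero temperature the answer is a universal term plus a term fixed by the Fermi momenta of the modes bound to the vortex. For an ordinary unit vortex at zero vector chemical potential we prove that the second term vanishes. For quarks in a pion superfluid with normal vortex cores, this gives a current $N_c\mu_I/12\pi$ per vortex at any isospin chemical potential $\mu_I$. Averaged over vortices, it is one third of the standard chiral vortical current and one sixth of the estimate from zero modes.

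\section{Introduction}
A rotating fluid of massless Dirac fermions carries currents along its vorticity $\omega$ \cite{vilenkin,erdmenger,sonsurowka}. At zero temperature the vector and axial currents are
\begin{equation}\label{cve}
j=\frac{\mu\mu_5}{\pi^2}\,\omega,\qquad j_5=\frac{\mu^2+\mu_5^2}{2\pi^2}\,\omega ,
\end{equation}
where $\mu\pm\mu_5$ are the chemical potentials of the two chiralities. This is the chiral vortical effect (CVE). In a superfluid the vorticity is confined to quantized vortices, where the hydrodynamic expansion fails, so (\ref{cve}) has to be checked microscopically.

Kirilin, Sadofyev and Zakharov \cite{ksz} addressed this question for the pion superfluid. They coupled a massless fermion to the gradient of the Goldstone phase and counted zero modes on the vortex. The resulting axial current is twice that in (\ref{cve}). If instead the singular phase is inserted into the anomalous effective action, one recovers (\ref{cve}) \cite{ksz,teryaev}. This second method, introduced for dense matter in \cite{sonzhit}, is still used for currents on vortices \cite{amano}. Both methods replace the core by a delta function, and neither includes the gap which the condensate gives to the fermions.

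Some results are available with the gap included. Metlitski \cite{metlitski} used trace identities to find the vector current of a string exactly at $\mu_5=0$. The gapless vortex mode and its velocity are known at $\mu_5\ne0$ \cite{nishida,yasui}. Stone and Lopes \cite{stone} found from the Wess--Zumino--Witten action that pairing reduces the chiral magnetic current of a Weyl fermion to one third, for a smooth condensate phase. We know of no exact evaluation of the axial current of a vortex. The difficulty is that the condensate carries axial charge. States then have no definite chirality, and the non-zero modes do not cancel in pairs.

Our central result is that the sum over all modes can nevertheless be done. Take a vortex of winding number $n$ and bulk gap $m$, with $|\mu|<m$ and any $\mu_5\neq0$. Let $p_i$ be the longitudinal momenta at which bound levels cross the Fermi energy, and $s_i=\pm1$ the directions of crossing. Then $\sum_i s_i=n$, and the total vector current, momentum per unit length and axial current are
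\begin{equation}\label{main}
J=\frac{n\mu}{2\pi},\qquad P=\frac1{4\pi}\sum_i s_ip_i^2,\qquad
J_5=\frac{n\mu_5}{12\pi}+\frac{1}{4\pi\mu_5}\sum_i s_i\,(p_i^2-\mu^2).
\end{equation}
No symmetry of the core is assumed. For an axially symmetric unit vortex at $\mu=0$, under a mild condition on the profile, we show further that the only Fermi momentum is $p=0$. Hence
\begin{equation}\label{unit}
J_5=\frac{\mu_5}{12\pi}
\end{equation}
for every ratio $\mu_5/m$, from tightly bound pairs to the BCS regime. These statements are exact for fermions in a given condensate field. Fluctuations of the condensate are not included.

The paper is organized as follows. Section 2 defines the model and relates it to the pion superfluid. Section 3 derives two trace identities. In Section 4 we add the contribution of the zero modes and obtain (\ref{main}) and (\ref{unit}). Section 5 compares the result with hydrodynamics and with \cite{ksz}. The algebra of the gradient expansion is given in the Appendix.

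\section{Fermions, vortices and superfluid}
Consider a right-handed and a left-handed fermion coupled by a condensate $\Phi=\Phi_1+i\Phi_2=|\Phi|e^{i\theta}$ which does not depend on $z$. Let the Pauli matrices $\sigma_i$ act on spin and $\tau_i$ on chirality. At longitudinal momentum $p$ the Hamiltonian is
\begin{equation}\label{ham}
H=\tau_3\xi+M,\qquad \xi=\boldsymbol\sigma\cdot\mathbf k-\mu_5,\qquad
M=\tau_1\Phi_1-\tau_2\Phi_2,
\end{equation}
with $\mathbf k=(-i\partial_1,-i\partial_2,p)$. All levels below $\mu$ are filled. We assume only that $\Phi$ is smooth and that
\begin{equation}\label{asym}
\partial^\alpha\big(\Phi-me^{in\varphi}\big)=O(r^{-1-|\alpha|}),\qquad r\to\infty ,
\end{equation}
where $r,\varphi$ are polar coordinates in the transverse plane. Far from the vortex the energies are $\pm\sqrt{(|\mathbf k|\pm\mu_5)^2+m^2}$, so the gap equals $m$ for any $\mu_5$.

The condensed pairs have chemical potential $2\mu_5$, and the superfluid velocity is $\nabla\theta/2\mu_5$. A mean vorticity $\omega=\frac12{\rm rot}\,\mathbf v$ therefore corresponds to
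\begin{equation}\label{density}
n_v=\frac{2\mu_5\omega}{\pi}
\end{equation}
unit vortices per unit area.

Along the vortex, the vector current is $\psi^\dagger\Gamma\psi$ with $\Gamma=\tau_3\sigma_3=\partial_pH$. The axial current is $\psi^\dagger\sigma_3\psi$, which is also twice the spin density. The momentum density, taken from the symmetric stress tensor, is $\psi^\dagger p\,\psi+\frac14\epsilon_{ab}\partial_a(\psi^\dagger\sigma_b\psi)$, where $a,b=1,2$. The quantities $J$, $J_5$ and $P$ are the integrals of the three expectation values over the plane.

The pion superfluid \cite{sonstephanov} consists of two such systems per colour. Take massless quarks with chemical potentials $\mu_{u,d}=\mu\pm\mu_I/2$ and the usual Yukawa coupling to the charged pions. We consider a normal core, in which the neutral fields $\sigma$ and $\pi^0$ do not condense. The pair $(u_R,d_L)$ is then described by (\ref{ham}) with $\mu_5=\mu_I/2$. The pair $(d_R,u_L)$ is described by (\ref{ham}) with $\mu_5\to-\mu_5$ and $\Phi\to-\Phi^*$. Conjugation by $\tau_2\sigma_3$ turns the second Hamiltonian into the first at momentum $-p$. It preserves $\sigma_3$ and reverses $\Gamma$. The singlet and isovector axial currents of the quarks are thus
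\begin{equation}\label{quarks}
\int d^2x\,\langle\bar u\gamma^3\gamma_5u+\bar d\gamma^3\gamma_5d\rangle=2N_cJ_5,\qquad
\int d^2x\,\langle\bar u\gamma^3\gamma_5u-\bar d\gamma^3\gamma_5d\rangle=2N_cJ .
\end{equation}

\section{Chiral currents via trace identities}
Introduce the resolvent
\begin{equation}
G=(H-\zeta)^{-1},\qquad \zeta=\mu+i\nu,\qquad \kappa^2=p^2+\nu^2 ,
\end{equation}
and let $G_0$ be the resolvent at $\Phi=0$. Our identities are in the spirit of those used for index theorems on open spaces \cite{callias,weinberg,metlitski}.

We rely on standard properties of globally elliptic operators \cite{nicola,shubin}. They apply because, by (\ref{asym}), the symbol of $H-\zeta$ is invertible at large $r+|k_\perp|$ whenever $|{\rm Re}\,\zeta|<m$ or $\nu\ne0$.
\begin{itemize}
\item The spectrum in $(-m,m)$ is discrete, with rapidly decreasing eigenfunctions. Apart from the corresponding poles, $G$ is a pseudodifferential operator depending smoothly on $p$ and $\zeta$.
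\item Its symbol has an asymptotic expansion in gradients of $\Phi$. Each gradient supplies a factor $(1+r)^{-1}(1+|k_\perp|+\kappa)^{-1}$, and the remainder obeys the same bound as the first omitted order.
\end{itemize}
We use this expansion only at large $r$, at large $\kappa$, or for a profile dilated to infinite size. It is never used as an approximation to the actual core.

For a matrix $O$ commuting with $\tau_3$, and $\nu\ne0$, define
\begin{equation}
\rho_O(x)=\tr\,O\,(G-G_0)(x,x)=\tr\,O\,(G_0MGMG_0)(x,x).
\end{equation}
The term linear in $M$ drops out because it is off-diagonal in chirality. The last operator has order $-3$, so its kernel is continuous in two dimensions. Since $\int d\nu\,G=\pi\sgn(H-\mu)$, and the uniform state at $\Phi=0$ carries no current, the density of a current $\psi^\dagger O\psi$ is $-\int dp\,d\nu\,\rho_O/4\pi^2$.

Only three combinations are needed:
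\begin{equation}
A=\int d^2x\,\rho_1^{\rm odd},\qquad C=\int d^2x\,\rho_\Gamma^{\rm even},\qquad S=\int d^2x\,\rho_{\sigma_3}^{\rm even},
\end{equation}
where the labels refer to parity in $p$. The free resolvent does not contribute to them. Conjugation by $\sigma_1$, combined with $x_2\to-x_2$ and $p\to-p$, shows that all three integrands are pseudoscalars in the plane. No pseudoscalar can be formed with fewer than two gradients. With two gradients the only one is
\begin{equation}
Q=\epsilon_{ab}\,\partial_a\Phi_1\partial_b\Phi_2=O(r^{-3}),
\end{equation}
multiplied by a function of $|\Phi|^2$. The integrands are therefore $O(r^{-3}\kappa^{-3})$, and
\begin{equation}\label{currents}
J=-\frac1{4\pi^2}\int dp\,d\nu\,C,\qquad J_5=-\frac1{4\pi^2}\int dp\,d\nu\,S
\end{equation}
converge absolutely. In particular, the currents need no renormalization.

To state the identities we use the notation
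\begin{equation}\label{F}
t=k_\perp^2,\quad K=t+p^2,\quad w=|\Phi|^2-\zeta^2,\quad c=K+w+\mu_5^2,\quad
F(K,w)=\frac1{c^2-4\mu_5^2K}.
\end{equation}
Subscripts on $F$ denote partial derivatives. For $\nu\neq0$ the Appendix gives the leading gradient terms:
\begin{eqnarray}
\rho_{\sigma_b}&=&\frac{m^2}{\pi}\,\partial_b\theta\int_0^\infty dt\;t\,F_w+O(r^{-2}),\label{first}\\
\rho_1^{\rm odd}&=&-\frac{p\,Q}{\pi}\int_0^\infty dt\,F_K+\dots,\qquad
\rho_\Gamma^{\rm even}=-\frac{\zeta Q}{\pi}\int_0^\infty dt\,F_w+\dots,\label{second}
\end{eqnarray}
where the dots stand for three or more gradients.

The first identity expresses the axial current through the other two traces. The matrix $\Gamma$ anticommutes with $M$ and with $\tau_3\sigma_a$, so
\begin{equation}\label{anti}
\{\Gamma,H\}=2p-2\mu_5\sigma_3,\qquad\text{and hence}\qquad
(p-\zeta\Gamma-\mu_5\sigma_3)\,G=\Gamma+\tfrac12[H,\Gamma G].
\end{equation}
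Subtract the same relation at $\Phi=0$ and take the matrix trace at coinciding points. The commutator with $M$ does not contribute, since $M(x)-M(y)$ multiplies a kernel which is only logarithmically singular. The commutator with the kinetic term is a total derivative. Using $\sigma_a\sigma_3=-i\epsilon_{ab}\sigma_b$, we get
\begin{equation}\label{local}
p\rho_1-\zeta\rho_\Gamma-\mu_5\rho_{\sigma_3}=-\tfrac12\epsilon_{ab}\partial_a\rho_{\sigma_b}.
\end{equation}
We integrate the part even in $p$ over the plane. The right-hand side becomes a circulation at infinity, which is given exactly by (\ref{first}):
\begin{equation}\label{id1}
pA-\zeta C-\mu_5S=\mathcal B,\qquad \mathcal B=-nm^2\int_0^\infty dt\;t\,F_w\Big|_{|\Phi|=m}.
\end{equation}
The same circulation enters the momentum:
\begin{equation}\label{mom}
P=-\frac1{4\pi^2}\int dp\,d\nu\,\big(pA-\tfrac12\mathcal B\big).
\end{equation}
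This integral converges conditionally. We define it with the cutoff $\kappa<\Lambda$, which respects boosts along the vortex.

The second identity relates $A$ to $C$. From $\partial_pG=-G\Gamma G$ and $\partial_\zeta G=G^2$ we have
\begin{equation}
\partial_pG+\Gamma\,\partial_\zeta G=[\Gamma G,G].
\end{equation}
Let $\nu\ne0$ and change $\Phi$ in a bounded region, so that $\delta G=-G\,\delta M\,G$. The right-hand side changes by $[\Gamma\delta G,G]+[\Gamma G,\delta G]$. Each product here has order $-3$ and decays rapidly in $x$, so it is of trace class and the commutators are traceless. Thus $\partial_pA+\partial_\zeta C$ does not depend on the core.

Suppose first that $\Phi=me^{in\varphi}$ outside a disc. We may then replace $\Phi(x)$ by $\Phi(x/L)$ and send $L\to\infty$. The terms omitted in (\ref{second}) are $O(L^{-3}(1+r/L)^{-3})$, and their integral vanishes in the limit. For the terms kept, Stokes' theorem gives $\int d^2x\,Q f(|\Phi|^2)=\pi n\int_0^{m^2}ds\,f(s)$. In evaluating $\partial_pA+\partial_\zeta C$ we may therefore replace $A$ and $C$ by
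\begin{equation}\label{bar}
\bar A=-np\int_0^{m^2}\!ds\int_0^\infty\! dt\,F_K,\qquad
\bar C=-n\zeta\int_0^{m^2}\!ds\int_0^\infty\! dt\,F_w ,\qquad w=s-\zeta^2 .
\end{equation}
The general case (\ref{asym}) follows by cutting off the tail of $\Phi-me^{in\varphi}$ at a growing radius, since all the bounds are uniform in that radius. Now
\begin{equation}\label{harm}
\partial_p(pF_K)+\partial_\zeta(\zeta F_w)=\big[3F_K+2KF_{KK}+3F_w+2wF_{ww}\big]-2\partial_t(tF_K)-2\partial_s(sF_w),
\end{equation}
and the square bracket vanishes identically (see Appendix). Consequently
\begin{equation}\label{id2}
\partial_pA+\partial_\zeta C=\mathcal D,\qquad \mathcal D=2nm^2\int_0^\infty dt\,F_w\Big|_{|\Phi|=m},\qquad \nu\neq0 .
\end{equation}
At large $\kappa$ the functions $A$ and $C$ themselves equal (\ref{bar}) up to $O(\kappa^{-4})$. This gives
\begin{equation}\label{uv}
pA-i\nu C=\frac{nm^2}{\kappa^2}+O(\kappa^{-3}).
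\end{equation}

We shall need several integrals of $\mathcal B$ and $\mathcal D$. From now on $w=m^2-\zeta^2$, which has a positive real part. The Appendix shows that
\begin{equation}\label{pint}
\int dp\,\mathcal D=-\frac{\pi nm^2}{w^{3/2}},\qquad
\int dp\,\mathcal B=-\int dp\,p^2\mathcal D=\pi nm^2\Big(\frac1{w^{1/2}}+\frac{\mu_5^2}{3w^{3/2}}\Big).
\end{equation}
Denote by $\langle\,\cdot\,\rangle_\Lambda$ the integral over the disc $\kappa<\Lambda$ in the $(p,\nu)$ plane, dropping terms which vanish as $\Lambda\to\infty$. With $\ell=\pi\ln(1+\Lambda^2/m^2)$,
\begin{eqnarray}\label{moments}
&&\langle\mathcal D\rangle_\Lambda=-2\pi n,\qquad \langle\zeta\mathcal D\rangle_\Lambda=0,\qquad
\langle\zeta^2\mathcal D\rangle_\Lambda=nm^2(\ell-\pi),\nonumber\\
&&\langle p^2\mathcal D\rangle_\Lambda=-nm^2(\ell-\pi)-\tfrac{2\pi}3n\mu_5^2,\qquad
\langle\mathcal B\rangle_\Lambda=nm^2\ell+\tfrac{2\pi}3n\mu_5^2 .
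\end{eqnarray}
To verify these, note first that the integrands are analytic in $\zeta$ and at most $O(\kappa^{-2})$. Their $\mu$-derivatives thus integrate to boundary terms $O(1/\Lambda)$, and we may set $\mu=0$. At $\mu_5=0$ one has $\mathcal B=nm^2/(\kappa^2+m^2)$ and $\mathcal D=-2nm^2/(\kappa^2+m^2)^2$, and the integrals are elementary. The parts depending on $\mu_5$ converge absolutely. They follow from (\ref{pint}) and $\int d\nu\,w^{-3/2}=2/m^2$.

\section{Zero modes}
It remains to extend (\ref{id2}) across the line $\nu=0$, where $G$ has poles at the Fermi points. The levels in the gap form analytic branches $\epsilon(p)$ \cite{kato}. Since $(H+\mu_5\tau_3)^2\ge p^2$, a branch can meet the Fermi energy only at $|p|\le|\mu|+|\mu_5|$. No branch is identically equal to $\mu$, as it would then continue to all $p$. The Fermi points $p_i$ are therefore finite in number. We set $s_i=+1$ for an upward crossing, $-1$ for a downward crossing and $0$ for a touching.

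A branch contributes $1/(\epsilon-\zeta)$ to the trace of $G$ and $\epsilon'/(\epsilon-\zeta)$ to the trace of $\Gamma G$. Both are locally integrable in $(p,\nu)$. With $\partial_\zeta=-i\partial_\nu$ they satisfy
\begin{equation}
\partial_p\frac1{\epsilon-\zeta}+\partial_\zeta\frac{\epsilon'}{\epsilon-\zeta}=\pi\,\delta(\nu)\,\partial_p\sgn(\epsilon-\mu).
\end{equation}
The remaining parts of $A$ and $C$ are smooth. On the whole plane (\ref{id2}) thus becomes
\begin{equation}\label{full}
\partial_pA+\partial_\zeta C=\mathcal D+\pi\,\delta(\nu)\sum_is_i\big[\delta(p-p_i)+\delta(p+p_i)\big].
\end{equation}
Multiply by a polynomial $f(p,\zeta)$, even in $p$ and of degree at most two, and integrate by parts over the disc. Using (\ref{uv}) on the boundary, parametrized by an angle $\vartheta$, we find
\begin{equation}
\langle A\,\partial_pf+C\,\partial_\zeta f\rangle_\Lambda=\frac{nm^2}{\Lambda^2}\oint f\,d\vartheta-\langle f\mathcal D\rangle_\Lambda-2\pi\sum_is_if(p_i,\mu).
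\end{equation}
The choices $f=1,\ \zeta,\ p^2/2,\ \zeta^2/2$, together with (\ref{moments}), give in turn
\begin{eqnarray}\label{four}
&&\sum_is_i=n,\qquad \langle C\rangle_\Lambda=-2\pi n\mu,\nonumber\\
&&\langle pA\rangle_\Lambda=\tfrac12nm^2\ell+\tfrac\pi3n\mu_5^2-\pi\sum_is_ip_i^2,\qquad
\langle\zeta C\rangle_\Lambda=-\tfrac12nm^2\ell-\pi n\mu^2 .
\end{eqnarray}
The first relation is the index theorem \cite{weinberg}, and the second gives $J=n\mu/2\pi$. Inserting the third into (\ref{mom}) gives $P=\sum_is_ip_i^2/4\pi$. Finally, by (\ref{id1}),
\begin{equation}
\mu_5\langle S\rangle_\Lambda=\langle pA-\zeta C-\mathcal B\rangle_\Lambda=-\frac\pi3n\mu_5^2-\pi\sum_is_i(p_i^2-\mu^2).
\end{equation}
The cutoff and the gap have cancelled. In view of (\ref{currents}), this completes the derivation of (\ref{main}).

We now locate the Fermi points of a unit vortex at $\mu=0$. Let
\begin{equation}\label{profile}
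\Phi=\Delta(r)e^{i\varphi},\qquad r|\Delta'|\le\Delta .
\end{equation}
Every increasing concave profile, such as $m\tanh(r/r_0)$, satisfies this condition. We shall show that a normalizable solution of $H\psi=0$ can exist only at $p=0$, whatever the value of $\mu_5$. Solutions are classified by the conserved integer
\begin{equation}
l=-i\partial_\varphi+\tfrac12\sigma_3-\tfrac12\tau_3 .
\end{equation}

Consider first $l\ne0$. The operator $Y=\tau_1k_2+\tau_2k_1$ anticommutes with $\tau_3\xi$. Therefore
\begin{equation}
\{Y,H\}=\{Y,M\}=\frac{2\Delta}{r}(-i\partial_\varphi)-\tau_3\Big(\Delta'+\frac\Delta r\Big)=\frac\Delta r\,(2l-\sigma_3)-\tau_3\Delta' .
\end{equation}
If $H\psi=0$, the expectation value of this operator vanishes. For $l\ge1$, however, the last matrix is at least $\Delta/r-|\Delta'|$, which is non-negative everywhere and positive at large $r$. Thus $\psi$ vanishes at large $r$, and by the radial equations it vanishes identically. For $l\le-1$ the same argument applies with the opposite sign.

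For $l=0$ write $\psi_R=(u_1,\,iu_2e^{i\varphi})$ and $\psi_L=(v_1e^{-i\varphi},\,iv_2)$. The equation $H\psi=0$ becomes
\begin{align}\label{radial}
u_1'&=-(\mu_5+p)u_2+\Delta v_2, & u_2'+u_2/r&=(\mu_5-p)u_1-\Delta v_1,\nonumber\\
v_2'&=(\mu_5-p)v_1+\Delta u_1, & v_1'+v_1/r&=-(\mu_5+p)v_2-\Delta u_2 .
\end{align}
The coefficients are real, so we may take the solution real. Direct differentiation gives
\begin{eqnarray}
\big[r(u_1v_1+u_2v_2)\big]'&=&-2p\,r\,(u_1v_2+u_2v_1),\nonumber\\
\big[r^2(u_1v_2-u_2v_1)\big]'&=&2r\,(u_1v_2+u_2v_1)+r^2\Delta\,|\psi|^2 .
\end{eqnarray}
Add $p$ times the second line to the first and integrate. The boundary terms vanish, leaving
\begin{equation}
p\int_0^\infty dr\,r^2\Delta\,|\psi|^2=0 .
\end{equation}
Hence $p=0$. The sum over Fermi points in (\ref{main}) is zero, which proves (\ref{unit}) and also gives $P=0$.

The solution at $p=0$ is the known mode \cite{nishida,yasui}. Up to the common factor $\exp(-\int_0^r\Delta\,dr)$, its components are the Bessel functions $u_1=-v_2=J_0(\mu_5r)$ and $u_2=v_1=J_1(\mu_5r)$. Its velocity $\langle\Gamma\rangle$ is below the speed of light for $\mu_5\ne0$, and its axial current $\langle\sigma_3\rangle$ is zero. The current (\ref{unit}) is carried by the filled states below the Fermi level.

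\section{Discussion. Conclusions}
For the pion superfluid at zero baryon chemical potential, (\ref{unit}) and (\ref{quarks}) give a singlet axial current $N_c\mu_I/12\pi$ per vortex. Equivalently, the quark spin per unit length is $N_c\mu_I/24\pi$. For well separated vortices we multiply by the density (\ref{density}) and obtain
\begin{equation}\label{pion}
j_5^{\rm singlet}=\frac{N_c\mu_I^2}{12\pi^2}\,\omega .
\end{equation}
For the same quarks (\ref{cve}) gives $N_c\mu_I^2\omega/4\pi^2$, and the counting of \cite{ksz} doubles that value. The isovector axial current, whose symmetry is not broken by the condensate, behaves differently. Here $n_vJ=\mu\mu_5\omega/\pi^2$, in exact agreement with (\ref{cve}) for any core.

The factor of two of \cite{ksz} thus appears in neither current. The Hamiltonian used there is that of a massless fermion in a magnetic flux tube, and its zero modes correctly give the current induced by a magnetic field \cite{metzhit}. A vortex in the condensate is a different background. Rotating away the phase of $\Phi$ does produce a coupling to $\partial_\mu\theta$, but it leaves the gap in place and introduces no physical flux.

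The factor of one third has a hydrodynamic interpretation. The currents (\ref{cve}) are accompanied by a momentum density $T^{03}=(3\mu^2\mu_5+\mu_5^3)\,\omega/3\pi^2$ \cite{landsteiner}. At zero temperature the combination $T^{03}-\mu j-\mu_5j_5$ is a heat current, and a small boost does not change it. From (\ref{main}),
\begin{equation}
P-\mu J-\mu_5J_5=-\frac{n}{12\pi}\,(3\mu^2+\mu_5^2).
\end{equation}
All dependence on the core has dropped out, and the average over vortices equals the hydrodynamic value of this combination. What hydrodynamics does not supply is the momentum of a vortex whose condensate is uniform along $z$. We have shown that it vanishes for the vortex (\ref{profile}) at $\mu=0$. Accordingly $n_vJ_5=\mu_5^2\omega/6\pi^2$ is the zero-temperature Landau-frame coefficient of \cite{sonsurowka}. This result is the vortex counterpart of the one third found in \cite{stone}.

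In the pion superfluid the reduction cannot be undone by a change of frame. In normal quark matter at $\mu=0$ the pairs $(u_R,d_L)$ and $(d_R,u_L)$ carry opposite non-zero momenta along the vorticity, while in the condensed phase each carries none. A relative gradient of the two condensate phases along $z$, that is a gradient of the $\eta'$ field, would add a supercurrent. We have taken it to be absent.

Finally, we state the limits of the result. Since (\ref{main}) holds for every profile obeying (\ref{asym}), it holds for a self-consistent mean-field profile as well. We have not treated fluctuations of the condensate or confinement, whose role in the core is stressed in \cite{teryaev}. Current quark masses, or a $\sigma$ or $\pi^0$ condensate in the core, would mix the two pairs. The singlet current then no longer follows from (\ref{anti}), and we do not claim (\ref{pion}) in that case. Which core is preferred at a given $\mu_I$ is a dynamical question that we leave open.

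\section{Appendix}
Here we derive (\ref{first}), (\ref{second}) and (\ref{pint}), and check the cancellation in (\ref{harm}). Write $G=(H+\zeta)(H^2-\zeta^2)^{-1}$, where
\begin{equation}
H^2-\zeta^2=\xi^2+w+\sigma_aW_a,\qquad W_a=\tau_2\,\partial_a\Phi_1+\tau_1\,\partial_a\Phi_2 .
\end{equation}
The operator $\xi^2+w$ contains no $\tau$ matrices and depends on $\Phi$ only through $|\Phi|^2$. Its inverse has the leading symbol
\begin{equation}
N=F\,(c+2\mu_5\,\boldsymbol\sigma\cdot\mathbf k),
\end{equation}
and the first correction is $i\,\partial_b|\Phi|^2\,N_{,b}N$, where $N_{,b}=\partial N/\partial k_b$. A diagonal kernel is the integral of the symbol with the measure $d^2k_\perp/4\pi^2$, which becomes $dt/4\pi$ after angular averaging.

Both $\partial_a\theta$ and $Q$ are odd under $\Phi\to\Phi^*$. Through second order in gradients, the only $\tau$ traces with this property are
\begin{equation}
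\tr_\tau MW_a=2|\Phi|^2\partial_a\theta,\qquad \tr_\tau\tau_3W_aW_b=-2i\epsilon_{ab}Q ,
\end{equation}
and $\tr_\tau M\partial_bW_a$. The last of these contributes no pseudoscalar, because it is symmetric in $a,b$.

At large $r$, gradients of $|\Phi|^2$ are $O(r^{-2})$, and the zeroth order of $\rho_{\sigma_b}$ vanishes by isotropy. The leading symbol of $\rho_{\sigma_b}$ is therefore $-2m^2\partial_a\theta\,\tr_\sigma\sigma_bN\sigma_aN$. After angular averaging,
\begin{equation}
\tr_\sigma\sigma_bN\sigma_aN=2\delta_{ab}\,(c^2-4\mu_5^2p^2)F^2=2\delta_{ab}\big[\partial_t(tF)-tF_w\big],
\end{equation}
where we used $F_K=-2(c-2\mu_5^2)F^2$ and $F_w=-2cF^2$. This gives (\ref{first}).

At second order, the trace $\tr_\tau MW_a$ does not occur in $\rho_\Gamma$. In $\rho_1$ it multiplies
\begin{equation}
-i\,\partial_b|\Phi|^2\,\tr_\sigma\big(N_{,b}N\sigma_aN+N\sigma_aN_{,b}N+N_{,b}\sigma_aN^2\big)
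=-i\,\partial_b|\Phi|^2\,\frac{\partial}{\partial k_b}\tr_\sigma\sigma_aN^3 ,
\end{equation}
which integrates to zero. Only the term with two insertions of $W$ is left. The relations
\begin{equation}
\epsilon_{ab}\sigma_aN\sigma_b=2iF(c\sigma_3-2\mu_5p),\qquad N\sigma_3N=F\sigma_3+4\mu_5pFN,\qquad N^2=2cFN-F
\end{equation}
give
\begin{equation}
T\equiv\epsilon_{ab}N\sigma_aN\sigma_bN=2iF^2(c\sigma_3+2\mu_5p).
\end{equation}
The symbols of $\rho_1^{\rm odd}$ and $\rho_\Gamma^{\rm even}$ are then $-2iQ\tr_\sigma\xi T=-4pQF_K$ and $-2i\zeta Q\tr_\sigma\sigma_3T=-4\zeta QF_w$. This is (\ref{second}).

For the bracket in (\ref{harm}), put $D=1/F$, so that $D_K=2c-4\mu_5^2$, $D_w=2c$ and $D_{KK}=D_{ww}=2$. The bracket equals
\begin{equation}
F^3\Big\{4\big(KD_K^2+wD_w^2\big)-D\big[3(D_K+D_w)+4(K+w)\big]\Big\}.
\end{equation}
Each of the two terms in braces equals $16(c-\mu_5^2)D$, so they cancel.

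For (\ref{pint}), combine $p$ and $t$ into a three-dimensional momentum integral. Then $\int dp\,dt\to2\int_{-\infty}^\infty k^2dk$, with $p^2\to k^2/3$ and $t\to2k^2/3$. Partial fractions give
\begin{equation}
F_w=-\frac1{4\mu_5k}\left[\frac1{\big((k-\mu_5)^2+w\big)^2}-\frac1{\big((k+\mu_5)^2+w\big)^2}\right].
\end{equation}
Shifting $k$ in each term, we obtain
\begin{equation}
\int_{-\infty}^\infty dk\,k^2F_w=-\frac{\pi}{4w^{3/2}},\qquad
\int_{-\infty}^\infty dk\,k^4F_w=-\frac{3\pi}{4w^{1/2}}-\frac{\pi\mu_5^2}{4w^{3/2}} .
\end{equation}
Substitution into the definitions of $\mathcal B$ and $\mathcal D$ yields (\ref{pint}).

\end{document}
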